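# Short proofs of Lipshitz's theorems on Khovanov local equivalence groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipshitz proved that Lewark's local equivalence group has, for every prime $p$, a $\mathbb Z^\infty$ summand invisible to all Rasmussen invariants. We give a one-page proof: set $h=p^k$ in the complex, measure the $p$-divisibility of the generator of homology, and take second differences in $k$. We also give short proofs of his three companion theorems. None of the proofs uses a classification of complexes.

## 1. Introduction

### Definitions

Complexes over $\mathbb Z[h]$ and $\mathbb Z$ are finitely generated, free, and bigraded by homological and quantum degree. The differential has bidegree $(1,0)$, the variable $h$ has bidegree $(0,-2)$, and chain maps preserve bidegree.

A complex $D$ over $\mathbb Z[h]$ is *knot-like* if there is a homotopy equivalence
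$$\epsilon\colon h^{-1}D\to\mathbb Z[h^{\pm1}].$$
A chain map of knot-like complexes is *local* if it becomes a homotopy equivalence after inverting $h$. Two complexes are *locally equivalent* if there are local maps in both directions. The classes form an abelian group $\mathcal G$ under tensor product, with duals as inverses [Le].

For a field $\mathbb F$, the Rasmussen invariant $s_{\mathbb F}(D)$ is the quantum degree of a generator of $H(D\otimes\mathbb F[h])/\mathrm{torsion}$.

A *triple* $(C,D,\theta)$ consists of a complex $C$ over $\mathbb Z$, a knot-like complex $D$, and a homotopy equivalence $\theta\colon C/2\to D/(2,h)$. A local map of triples is a pair of chain maps $(\alpha,\beta)$, with $\beta$ local, whose reductions commute with the maps $\theta$ up to homotopy.

Local equivalence classes of triples form an abelian group $\widetilde{\mathcal C}_{LEO}$, again with duals as inverses. It receives a homomorphism from the smooth concordance group [DLS]. Let $\mathcal K$ be the kernel of the forgetful map $\widetilde{\mathcal C}_{LEO}\to\mathcal G$. An exponent $\infty$ denotes a countably infinite direct sum.

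### The theorems

The main theorem is the following.

**Theorem A** [Li, Theorem 1.3]. *There is a surjective homomorphism*
$$\mathcal G\to\mathbb Z^\infty\oplus\bigoplus_{p\text{ prime}}\mathbb Z^\infty$$
*whose first component is $\frac12(s_{\mathbb Q},\,s_{\mathbb F_2}-s_{\mathbb Q},\,s_{\mathbb F_3}-s_{\mathbb Q},\dots)$. In particular, for each prime $p$, the group $\mathcal G$ has a $\mathbb Z^\infty$ summand in the kernel of all $s$-invariants.*

We also prove its companions.

**Theorem B** [Li, Theorems 1.1 and 1.2]. *For each prime $p$ there is a subgroup $G_p\cong(\mathbb Z/2)^\infty$ of $\mathcal G$, and these subgroups are independent. The group $\mathcal K$ also contains $(\mathbb Z/2)^\infty$.*

**Theorem C** [Li, Theorem 1.4]. *The group $\mathcal K$ has a $\mathbb Z^\infty$ summand. Moreover, there are six integer-valued concordance homomorphisms that factor through $\widetilde{\mathcal C}_{LEO}$ and are linearly independent modulo the span of the $s$-invariants, $\tau$, and the Dai–Hom–Stoffregen–Truong homomorphisms.*

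### Previous work

Lewark [Le] found a $\mathbb Z^\infty$ subgroup of $\mathcal G$ on which the $s$-invariants vanish. Theorems A–C are due to Lipshitz, and I know of no proofs other than his.

His proof of Theorem A passes to $\mathbb Z_p[h]/(ph)$ and classifies complexes over that ring up to local equivalence, using Bondarenko's theorem on bunches of chains. It then identifies the resulting group with one over $\mathbb F_p[u,h]/(uh)$. Finally, it invokes the additivity theorem of Dai–Hom–Stoffregen–Truong [DHST, Theorem 7.2], extended to all primes. His proof of Theorem C uses the same machinery.

### What is new

* Section 2 proves Theorem A from the Künneth formula and an identity for minors. It is independent of the later sections.
* Section 3 proves both parts of Theorem B from one family of five-generator complexes. It does not compute the cycles of any tensor product.
* Section 4 constructs Lipshitz's homomorphisms $\varphi_j,\psi_j$ and proves their additivity by taking determinants. This gives Theorem C.

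The second sentence of Theorem C requires values of invariants on particular knots. For these I quote the same machine computations as [Li], which I have not repeated. No lemma of [Li] or [DHST] is used.

## 2. Proof of Theorem A

Let $P$ be a principal ideal domain with fraction field $K$, and let $0\ne c\in P$. Given a knot-like complex $D$, let $D_c$ be the complex over $P$ obtained by setting $h=c$. The map $\epsilon$ specializes to a homotopy equivalence $D_c\otimes_PK\to K$. It therefore identifies $H(D_c)/\mathrm{torsion}$ with the nonzero fractional ideal
$$I_c(D)=\epsilon(\text{cycles of }D_c)\subset K.$$

For a prime element $c$, this is, up to normalization, the divisibility invariant of Sano and Sato [SS], which builds on [Sa]. Kronheimer and Mrowka [KM] use similar ideals in instanton homology. We let $c$ run through prime *powers* and record changes of slope, as Ozsváth, Stipsicz and Szabó do with $\Upsilon$ [OSS].

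**Lemma 1.** *The ideal $I_c(D)$ depends only on the local equivalence class of $D$, and $I_c(D\otimes D')=I_c(D)I_c(D')$.*

*Proof.* The only graded automorphisms of the module $\mathbb Z[h^{\pm1}]$ are $\pm1$. So a local map $\beta\colon D\to D'$ satisfies $\epsilon'\beta\simeq\pm\epsilon$, which gives $I_c(D)\subset I_c(D')$. This proves invariance, including independence of the choice of $\epsilon$.

For the product, use $\epsilon\otimes\epsilon'$. The Künneth sequence over $P$ splits and its Tor term is torsion. Hence $H(D_c\otimes D'_c)$ is generated modulo torsion by products of cycles. ∎

We use two specializations.

* For $P=\mathbb F[h]$ and $c=h$, we have $I_h(D)=(h^{-s_{\mathbb F}(D)/2})$.
* For $P=\mathbb Z$ and $c=p^k$ with $k\geq1$, let $\nu_{p,k}(D)$ be the $p$-adic valuation of a generator of $I_{p^k}(D)\subset\mathbb Q$.

By Lemma 1, each $s_{\mathbb F}/2$ and each $\nu_{p,k}$ is a homomorphism $\mathcal G\to\mathbb Z$. So are the second differences
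$$\Delta_{p,k}=2\nu_{p,k}-\nu_{p,k-1}-\nu_{p,k+1}\qquad(k\ge2).$$

**Lemma 2.** *For each $D$, only finitely many of the numbers $\Delta_{p,k}(D)$ and $s_{\mathbb F_p}(D)-s_{\mathbb Q}(D)$ are nonzero.*

*Proof.* Let $A$ be the matrix of $\partial\colon D^0\to D^1$ in homogeneous bases, and let $\hat A$ be $A$ with the row $\epsilon$ appended. The complex $D_c\otimes K$ is exact in positive degrees, so every specialization of $A$ has the same rank
$$r=\operatorname{rk}D^1-\operatorname{rk}D^2+\cdots.$$
In every specialization we have an equality of fractional ideals
$$\big((r+1)\text{-minors of }\hat A\big)=I_c(D)\cdot\big(r\text{-minors of }A\big).\tag{1}$$
Indeed, neither side changes under a change of basis of $D_c^0$. The cycles form a direct summand of corank $r$, so we may assume that all basis vectors after the first $r$ are cycles. The corresponding columns of $\hat A$ vanish outside the row $\epsilon$. A nonzero $(r+1)$-minor uses exactly one of these columns, and expanding along it gives (1).

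Before specialization, each minor is homogeneous and so is a monomial. Write the nonzero $(r+1)$-minors of $\hat A$ as $m_ih^{a_i}$ and the nonzero $r$-minors of $A$ as $n_jh^{b_j}$, with $m_i,n_j\in\mathbb Z$. By (1),
$$\nu_{p,k}(D)=\min_i\big(v_p(m_i)+ka_i\big)-\min_j\big(v_p(n_j)+kb_j\big).$$
For each $p$, this is affine in $k$ when $k$ is large.

All but finitely many primes $p$ divide none of the $m_i,n_j$. For these primes the expression is linear for all $k$, and (1) also gives
$$s_{\mathbb F_p}(D)=2(\min b_j-\min a_i)=s_{\mathbb Q}(D).\qquad∎$$

*Proof of Theorem A.* By the two lemmas, the functions
$$\tfrac12s_{\mathbb Q},\qquad \tfrac12(s_{\mathbb F_p}-s_{\mathbb Q}),\qquad \Delta_{p,k}\quad(k\ge2)\tag{2}$$
define a homomorphism to the required direct sum. We show that it is onto by evaluating it on the three-generator staircases, which also appear in [Le] and [Li].

For an integer $a\geq1$, let $S_a$ have generators $x,x',y$ in bidegrees $(0,0)$, $(0,-2)$, $(-1,-2)$, with
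$$\partial y=hx-ax',\qquad \epsilon(x)=a,\qquad\epsilon(x')=h.$$
This complex is knot-like, and $I_c(S_a)=(a,c)$. For $a=p^j$ with $j\geq1$ we read off:

* $s_{\mathbb F}(S_a)=-2$ if $\mathbb F$ has characteristic $p$, and $s_{\mathbb F}(S_a)=0$ otherwise;
* $\nu_{p,k}(S_a)=\min(j,k)$, and $\nu_{q,k}(S_a)=0$ for primes $q\ne p$.

Thus $\Delta_{q,k}(S_{p^j})$ is $1$ if $(q,k)=(p,j)$ and $0$ otherwise.

Let $T$ have a single generator, in bidegree $(0,2)$. Then $I_c(T)=(c^{-1})$, so every $s_{\mathbb F}(T)$ is $2$ and every $\Delta_{p,k}(T)$ is $0$. Hence the classes
$$[T],\qquad -[S_p],\qquad [S_{p^k}]-[S_p]\quad(k\ge2)$$
are dual to the functions (2), and the homomorphism is a split surjection. For each $p$, the classes $[S_{p^k}]-[S_p]$ span a $\mathbb Z^\infty$ summand on which all $s$-invariants vanish. ∎

## 3. Proof of Theorem B

As in [Li], we use the fact that a countably infinite abelian group of exponent $2$ is isomorphic to $(\mathbb Z/2)^\infty$. The complexes $M_a$ and the ideal $J$ below are also adapted from [Li].

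For $a\ge1$, let $M_a$ have generators $x,y_+,y_0,y_-,z$ in bidegrees $(-1,-2)$, $(0,2)$, $(0,0)$, $(0,-2)$, $(1,2)$, with
$$\partial x=h^2y_++2ah\,y_0+2a^2y_-,\qquad \partial y_+=2a^2z,\qquad\partial y_0=-2ah\,z,\qquad\partial y_-=h^2z.$$
After inverting $h$, the two arrows labelled $h^2$ can be cancelled. So $M_a$ is knot-like, with $\epsilon(y_0)=1$, $\epsilon(y_+)=-2a/h$ and $\epsilon(y_-)=0$. The map
$$x\mapsto z^*,\qquad y_\pm\mapsto y_\mp^*,\qquad y_0\mapsto-y_0^*,\qquad z\mapsto x^*\tag{3}$$
is an isomorphism to the dual complex, whose differential is the transpose. Hence $2[M_a]=0$.

### Torsion in $\mathcal G$

Let $J(D)\subset\mathbb Z$ be the image under $\epsilon$ of the cycles of $D$ in bidegree $(0,0)$. As in Lemma 1, this ideal is a local equivalence invariant. Taking products of cycles gives $J(D\otimes D')\supset J(D)J(D')$.

The cycles of $M_a$ in bidegree $(0,0)$ are the multiples of $hy_++ay_0$, and $\epsilon$ sends this cycle to $-a$. So $J(M_a)=a\mathbb Z$. The classes $[M_{p^m}]$, $m\geq1$, are therefore distinct, and they generate a subgroup $G_p\cong(\mathbb Z/2)^\infty$.

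Suppose that $[D]\in G_p\cap\sum_{q\ne p}G_q$. Then $J(D)$ contains both a power of $p$ and an integer prime to $p$, so it contains $1$. This means that there is a local map $\mathbb Z[h]\to D$. Tensoring with $D$ gives a local map $D\to D\otimes D$, and $D\otimes D$ is locally equivalent to $\mathbb Z[h]$. Hence $[D]=0$, and the subgroups $G_p$ are independent.

### Torsion in $\mathcal K$

For $n\ge1$, let $C_n$ be the complex over $\mathbb Z$ on the same five generators whose only nonzero differentials are
$$\partial x=2^ny_-,\qquad\partial y_+=2^nz.$$
The triple $X_n=(C_n,M_2,\mathrm{id})$ is self-dual by (3).

Let $(\alpha,\beta)\colon X_n\to X_m$ be a local map. The grading and the equation $\partial y_+=8z$ force $\beta$ to multiply $y_+$ and $z$ by the same integer $u$. Since $\epsilon\beta\simeq\pm\epsilon$, the map $\beta$ sends the cycle $hy_++2y_0$ to plus or minus itself. Reducing modulo $2$ shows that $u$ is odd.

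The reduced complexes have zero differential, so $\alpha$ and $\beta$ agree modulo $(2,h)$. Thus $\alpha$ multiplies $y_+$ and $z$ by odd integers. Now $\partial\alpha(y_+)=\alpha(\partial y_+)$ forces $m=n$.

So the classes $[X_n]-[X_1]$ are infinitely many distinct elements of $\mathcal K$, each killed by $2$. They generate a copy of $(\mathbb Z/2)^\infty$. ∎

## 4. Proof of Theorem C

A triple gives two Bockstein spectral sequences with the same first page. In a spectral sequence, any one differential can be rescaled without changing the pages. The homomorphisms will measure the effect of this rescaling on the two limit pages.

Comparing the two limits is in the spirit of the shift maps of [DHST]. The minimal representatives used below are analogous to those of [HHL] and [Li].

### Pairs

Let $\Bbbk=\overline{\mathbb F}_2$. The group $\Bbbk^\times$ is infinite, but each of its elements has finite order.

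Vector spaces in this section are finite-dimensional over $\Bbbk$ and $\mathbb Z/2$-graded. We write $\chi$, $\operatorname{str}$ and $\operatorname{sdet}$ for the Euler characteristic, the supertrace and the superdeterminant. For an even automorphism $f$, the last of these is $\det(f|_{\rm even})/\det(f|_{\rm odd})$.

A *spectral sequence* is a sequence of spaces $E_r$, $r\ge1$, with odd differentials $d_r$ and $E_{r+1}=H(E_r,d_r)$. By the Künneth formula, tensor products and Hom spaces of spectral sequences can be formed page by page.

A *pair* is a space $V$ with two spectral sequences $(E_r,d_r)$ and $(E'_r,d'_r)$ such that $E_1=E_1'=V$ and $E_\infty$ is an even line. A *morphism* is an even linear map $f$ that induces maps of both spectral sequences. Write $f_\infty$ and $f'_\infty$ for the maps on the limit pages.

A morphism is *local* if $f_\infty\ne0$, and local equivalence is defined as before. A bijective morphism is an isomorphism. For every pair and every endomorphism $g$, invariance of the Euler characteristic and the Hopf trace formula give
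$$\chi(E'_\infty)=\chi(V)=1,\qquad\operatorname{str}g'_\infty=\operatorname{str}g=g_\infty.\tag{4}$$

Choose one of the differentials $d_j$ or $d'_j$, and choose $t\in\Bbbk^\times$. The *twist* $V^t$ is the pair obtained by multiplying that differential by $t$. It has the same pages as $V$. Morphisms $V\to W$ are the same linear maps as morphisms $V^t\to W^t$, and $(V\otimes W)^t=V^t\otimes W^t$.

Call $V$ *rigid* if $E'_\infty$ is a line, necessarily even by (4), and $V$ is isomorphic to all of its twists. For rigid $V$, put
$$\varphi_j(V)=\chi(\operatorname{im}d'_j),\qquad\psi_j(V)=-\chi(\operatorname{im}d_j).$$

**Lemma 3.** *Tensor products of rigid pairs are rigid. On rigid pairs, $\varphi_j$ and $\psi_j$ are additive under tensor product and invariant under local equivalence.*

*Proof.* The first claim is immediate. Let $n$ be $\varphi_j$ or $\psi_j$, and twist the corresponding differential. Let $f\colon V\to V^t$ be an isomorphism, where $V$ is rigid.

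On each page $(E,d)$ we have $fd=\lambda\,df$, where $\lambda=t$ for the twisted differential and $\lambda=1$ otherwise. So the odd isomorphism $d\colon E/\ker d\to\operatorname{im}d$ conjugates $f$ to $\lambda^{-1}f$. The filtration $\operatorname{im}d\subset\ker d\subset E$ then gives
$$\operatorname{sdet}(f|_E)=\lambda^{\chi(\operatorname{im}d)}\operatorname{sdet}(f|_{H(E)}).$$
Computing $\operatorname{sdet}(f|_V)$ along each of the two spectral sequences, we obtain the equation of scalars
$$f_\infty/f'_\infty=t^{n(V)}.\tag{5}$$

Let $W$ also be rigid, with an isomorphism $g\colon W\to W^t$. Applying (5) to $f\otimes g$ gives $t^{n(V\otimes W)}=t^{n(V)+n(W)}$. This holds for infinitely many $t$, so $n$ is additive.

Finally, let $u\colon V\to W$ and $w\colon W\to V$ be local. Both $wu$ and $f^{-1}wgu$ are local endomorphisms of $V$. By (4), each of them acts on $E_\infty$ and on $E'_\infty$ by the same nonzero scalar. Dividing, we get $g_\infty/f_\infty=g'_\infty/f'_\infty$. By (5), $t^{n(V)}=t^{n(W)}$ for all $t$, so $n(V)=n(W)$. ∎

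### Rigid representatives

To find rigid representatives we need a criterion for the existence of morphisms.

**Lemma 4.** *Let $V,W$ be pairs, and let $a\colon E_\infty V\to E_\infty W$ and $a'\colon E'_\infty V\to E'_\infty W$ be even linear maps. Suppose that*
$$\operatorname{str}(g_\infty a)=\operatorname{str}(g'_\infty a')$$
*for every morphism $g\colon W\to V$. Then some morphism $f\colon V\to W$ has $f_\infty=a$ and $f'_\infty=a'$.*

*Proof.* Write the limit of the spectral sequence $\operatorname{Hom}(E_rV,E_rW)$ as $Z/B$, where $B\subset Z\subset\operatorname{Hom}(V,W)$ are the eventual boundaries and the permanent cycles. An even map lies in $Z$ exactly when it induces a map of the first spectral sequences. Its class in $Z/B$ is then the map it induces on $E_\infty$. Define $\bar Z\subset\operatorname{Hom}(W,V)$ in the same way, and use primes for the second spectral sequences.

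The pairing $\langle f,g\rangle=\operatorname{str}(gf)$ between $\operatorname{Hom}(E_rV,E_rW)$ and $\operatorname{Hom}(E_rW,E_rV)$ is perfect. The differentials are adjoint up to sign, because the supertrace vanishes on graded commutators. So the boundaries on either side form the annihilator of the cycles on the other. By the Hopf trace formula, the induced pairing on homology is the pairing on the next page. Induction on the page gives
$$\bar Z^\perp=B,\qquad(\bar Z')^\perp=B'.$$

Choose even $u\in Z$ and $u'\in Z'$ representing $a$ and $a'$. The even elements of $\bar Z\cap\bar Z'$ are the morphisms $W\to V$, and odd elements pair trivially with $u-u'$. The hypothesis therefore says that
$$u-u'\in(\bar Z\cap\bar Z')^\perp=B+B'.$$
Write $u-u'=b-b'$ with $b\in B$ and $b'\in B'$ even. Then $f=u-b=u'-b'$ is the required morphism. ∎

Taking $a\ne0$ and $a'=0$ shows that any two pairs admit a local map in at least one direction. This is the analogue of the total orders in [DHST], [DLS] and [Li].

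**Lemma 5.** *A pair $V$ of least dimension in its local equivalence class is rigid.*

*Proof.* The image of a local idempotent is a pair locally equivalent to $V$. By minimality, the only local idempotent is the identity.

Every endomorphism $g$ has matrix entries in a finite field, so some positive power $e$ of $g$ is idempotent. If $g$ is local, then $e=1$, so $g$ is invertible. Otherwise $1-e$ is local, so $e=0$ and $g$ is nilpotent. Thus
$$\operatorname{End}(V)=\Bbbk\oplus N,\qquad N=\{g:g_\infty=0\}.$$
Here $N$ is a nil ideal of a finite-dimensional algebra, so it is nilpotent.

We first show that $E'_\infty$ is a line. It is nonzero by (4), so $N$ kills some nonzero homogeneous $v\in E'_\infty$. Let $a'$ be an even projection onto $\Bbbk v$, and let $a$ be the scalar $\operatorname{str}a'=\pm1$. The hypothesis of Lemma 4, with $W=V$, holds for $g=1$ and for $g\in N$, hence for all $g$. So a local endomorphism induces $a'$. That endomorphism is invertible, so $E'_\infty=\Bbbk v$.

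Now consider a twist $V^t$. There is a local map $f$ from $V$ to $V^t$ or from $V^t$ to $V$. The same linear map is local between $V^{t^i}$ and $V^{t^{i+1}}$, in the same direction, for every $i$. Choose $m\geq1$ with $t^m=1$. Then $f^m$ is a local endomorphism of $V$, so $f$ is bijective and $V\cong V^t$. ∎

By Lemmas 3 and 5, evaluating $\varphi_j$ and $\psi_j$ on any rigid representative defines additive invariants of local equivalence classes of pairs.

### Strings

Let $a_1,\dots,a_{2m}$ be nonzero integers. The *string* $(a_1,\dots,a_{2m})$ is the following pair. It has a basis $x_0,\dots,x_{2m}$, where $x_i$ has the parity of $i$. The vectors $x_{i-1}$ and $x_i$ are joined by $d'_{|a_i|}$ if $i$ is odd and by $d_{|a_i|}$ if $i$ is even. The arrow points to $x_{i-1}$ if $a_i>0$ and to $x_i$ if $a_i<0$.

Here $E_\infty=\Bbbk x_0$ and $E'_\infty=\Bbbk x_{2m}$. Any twist can be undone by rescaling $x_1,x_2,\dots$ in turn. So strings are rigid, and
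$$\varphi_j=\sum_{i\text{ odd},\ |a_i|=j}\operatorname{sgn}a_i,\qquad\psi_j=\sum_{i\text{ even},\ |a_i|=j}\operatorname{sgn}a_i.\tag{6}$$
These are Lipshitz's formulas for his homomorphisms on standard complexes.

### From triples to pairs

Let $M$ be a finitely generated free complex over a principal ideal domain, and let $\pi$ be a prime element. The exact sequence $0\to M\xrightarrow{\pi}M\to M/\pi\to0$ gives the Bockstein spectral sequence (see [Mc, Chapter 10]). It is natural in $M$, and
$$E_1=H(M/\pi),\qquad d_r[x]=[\pi^{-r}\partial x],\qquad E_\infty=\big(H(M)/\mathrm{torsion}\big)/\pi.$$
It respects tensor products: the cross product commutes with each $d_r$ by the Leibniz rule, and it is an isomorphism on $E_1$.

Given a triple $(C,D,\theta)$, let $V=H(D/(2,h))\otimes\Bbbk$, graded by homological degree modulo $2$. Let $E$ be the $h$-Bockstein spectral sequence of $D/2$. Let $E'$ be the $2$-Bockstein spectral sequence of $C$, transported by $\theta$. After extending scalars to $\Bbbk$, these make $V$ a pair. The construction respects tensor products and takes local maps to morphisms.

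Suppose two triples have local maps in both directions. Their composite induces a nonzero degree-preserving endomorphism of the free rank-one $\mathbb F_2[h]$-module $H(D/2)/\mathrm{torsion}$. This endomorphism is the identity, so both morphisms of pairs are local. We have therefore constructed homomorphisms
$$\varphi_j,\psi_j\colon\widetilde{\mathcal C}_{LEO}\to\mathbb Z.$$
Only finitely many are nonzero on a given class, since a pair has only finitely many nonzero differentials.

*Proof of Theorem C.* For $j\ge1$, define a triple $Y_j=(C,D,\mathrm{id})$ on generators $x_0,x_1,x_2$ in bidegrees $(0,0)$, $(-1,0)$, $(0,2)$ by
$$\partial_Cx_1=2^jx_0,\qquad\partial_Dx_1=hx_2.$$
The complex $D$ is locally equivalent to its summand $\mathbb Z[h]x_0$, so $[Y_j]\in\mathcal K$. The associated pair is the string $(j,-1)$, so $\varphi_i(Y_j)=\delta_{ij}$. Hence $(\varphi_i)_{i\ge1}\colon\mathcal K\to\mathbb Z^\infty$ is a split surjection.

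For the second assertion we use the computations in [Li, Section 3, Tables 1 and 2]. They identify the triples of certain knots with standard complexes, up to a quantum shift and local equivalence over $(\mathbb Z_2,\mathbb F_2[h])$. Neither the shift nor the base change alters the associated pair. The argument above also applies to local equivalences over these rings.

The pair of the standard complex $C(a_1,\dots,a_{2m})$ is the string $(a_1,\dots,a_{2m})$, and the trefoil $3_1$ has the empty string. With the chiralities of [Li], the tabulated data and (6) give the following values, where $e_1,\dots,e_5$ is the standard basis of $\mathbb Z^5$.

| Knot | String | $(\varphi_1,\dots,\varphi_5)$ | $\psi_1$ |
|---|---|---|---|
| $9_{42}$ | $(-1,-1)$ | $-e_1$ | $-1$ |
| $13n309$ | $(-2,-1)$ | $-e_2$ | $-1$ |
| $12n475$ | $(-3,-1)$ | $-e_3$ | $-1$ |
| $15n5319\,\#\,3_1$ | $(4,1)$ | $e_4$ | $1$ |
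| $16n956730\,\#\,3_1$ | $(5,1)$ | $e_5$ | $1$ |
| $12n200\,\#\,3_1$ | $(1,1,-1,1,1,1)$ | $e_1$ | $3$ |

By the same data, all $s$-invariants, $\tau$, and all Dai–Hom–Stoffregen–Truong homomorphisms vanish on these six knots. The six vectors $(\varphi_1,\dots,\varphi_5,\psi_1)$ in the table are linearly independent. So these six homomorphisms are independent modulo the others. ∎

**Remark.** Lemmas 3–5 hold verbatim over $\overline{\mathbb F}_p$. Applied to the Bockstein spectral sequences of $D/p$ and $D/h$, they give Lipshitz's original homomorphisms on $\mathcal G$ for every prime $p$. Applied to the two quotients of a knot-like complex over $\mathbb F_2[U,V]/(UV)$, they reprove the additivity theorem of [DHST]. They do not reprove the classification by standard complexes, which Theorems A–C do not need.

## References

[DHST] I. Dai, J. Hom, M. Stoffregen and L. Truong, *More concordance homomorphisms from knot Floer homology*, Geom. Topol. 25 (2021), 275–338.

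[DLS] N. Dunfield, R. Lipshitz and D. Schütz, *Local equivalence and refinements of Rasmussen's s-invariant*, J. Topol. 19 (2026), e70056.

[HHL] K. Hendricks, J. Hom and T. Lidman, *Applications of involutive Heegaard Floer homology*, J. Inst. Math. Jussieu 20 (2021), 187–224.

[KM] P. Kronheimer and T. Mrowka, *Instantons and some concordance invariants of knots*, arXiv:1910.11129.

[Le] L. Lewark, *A new concordance homomorphism from Khovanov homology*, arXiv:2401.08480.

[Li] R. Lipshitz, *On Khovanov local equivalence groups*, arXiv:2610.37595.

[Mc] J. McCleary, *A User's Guide to Spectral Sequences*, 2nd ed., Cambridge University Press, 2001.

[OSS] P. Ozsváth, A. Stipsicz and Z. Szabó, *Concordance homomorphisms from knot Floer homology*, Adv. Math. 315 (2017), 366–426.

[Sa] T. Sano, *Divisibility of Lee's class and its relation with Rasmussen's invariant*, arXiv:1812.10258.

[SS] T. Sano and K. Sato, *A family of slice-torus invariants from the divisibility of Lee classes*, arXiv:2211.02494.
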